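\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Hth}{\mathbb{H}^3}
\newcommand{\GM}{\Gamma_M}
\newcommand{\GK}{\Gamma_K}
\newcommand{\GQ}{\Gamma_Q}
\newcommand{\PSLTC}{PSL(2,\mathbb{C})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Hidden symmetries of small knot complements]{Short proofs of two obstructions to hidden symmetries of small knot complements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hoffman found two obstructions to a small hyperbolic knot complement admitting hidden symmetries, one from cyclic commensurability and one from exceptional surgeries. We give simpler proofs of both. The first follows from an identity for $2\times 2$ matrices and the invariance of the rational longitude. The second is proved without the classification of orbifolds of small cusp volume.
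\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Hyperbolic 3-orbifolds with a common finite cover are called \emph{commensurable}. Reid and Walsh conjectured that a commensurability class contains no more than three hyperbolic knot complements (see \cite[Conj 5.2]{RW}). Boileau, Boyer, Cebanu, and Walsh proved this for knot complements without hidden symmetries (see \cite{BBCW}). As in \cite{H}, we say that a knot complement admits \emph{hidden symmetries} if it covers an orbifold with a rigid cusp (compare \cite[Prop 9.1]{NR}), and that two knot complements are \emph{cyclically commensurable} if they are cyclic covers of one orbifold.

It is conjectured in \cite{BBCW} that these two phenomena never occur together. Hoffman confirmed this for \emph{small} knot complements, those with no closed embedded essential surface.

\begin{thm}[{\cite[Thm 1.1]{H}}]\label{mainthm1}
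A small hyperbolic knot complement with hidden symmetries is cyclically commensurable with no other knot complement.
\end{thm}

His second obstruction concerns \emph{exceptional} surgeries, that is, Dehn fillings which are not hyperbolic.

\begin{thm}[{\cite[Thm 1.2]{H}}]\label{mainthm2}
Suppose that a small hyperbolic knot complement, other than that of the figure 8 knot, covers a manifold $M$ with two exceptional surgeries.
\begin{enumerate}
\item No orbifold covered by $M$ has an $S^2(2,4,4)$ or $S^2(3,3,3)$ cusp.
\item If $M$ has a non-trivial symmetry, then no orbifold covered by $M$ has an $S^2(2,3,6)$ cusp.
\end{enumerate}
\end{thm}

We give new proofs of both theorems. We keep Hoffman's idea that integral traces force a meridian to be a shortest translation of the rigid cusp. In \cite{H} this is proved with Hilbert class fields. Theorem \ref{mainthm1} is then deduced from a case analysis of isotropy graphs, the Poincar\'e Conjecture, and results of \cite{BBCW} on knots in orbilens spaces. The extension of the theorem in \cite[Thm 1.7]{BBCW2} rests on the same proof. Here the class fields are replaced by the identity \eqref{eq:identity}, and all of the later steps by the invariance of the rational longitude. The argument is the same for the three cusp types.

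For Theorem \ref{mainthm2} we follow Hoffman in playing a lower bound on the covering degree against the Six Theorem. He finishes by eliminating the orbifolds of small cusp volume one at a time, using Adams' classification \cite{Adams} and its refinement by Neumann and Reid. We use instead a short horoball computation and a sharper form of the area estimate behind the Six Theorem, in the spirit of Lackenby and Meyerhoff \cite{LM}. Both are proved below. No result of \cite{H}, or of its sequel \cite{H2}, is used.

Notation and quoted results are collected in \S\ref{sect:background}, and the integrality lemma is proved in \S\ref{sect:knotReps}. Theorems \ref{mainthm1} and \ref{mainthm2} are proved in \S\ref{sect:Thm1Proof} and \S\ref{sect:Thm2Proof}. In \S\ref{sect:remarks} we comment on the hypotheses.

\section{Background}\label{sect:background}

As in \cite{H}, hyperbolic orbifolds are orientable and of finite volume, and symmetries preserve orientation. We write $Q=\Hth/\GQ$ and $S^3-K=\Hth/\GK$. By Mostow--Prasad rigidity, coverings correspond to inclusions of lattices in $\PSLTC$. The normalizer $N(\Gamma)$ of a lattice $\Gamma$ is again a lattice, and $N(\Gamma)/\Gamma$ is the symmetry group of $\Hth/\Gamma$.

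We always conjugate so that $\mu(z)=z+1$ is a meridian of $K$. Its conjugates in $\GK$ generate $\GK$. The stabilizer of $\infty$ in $\Gamma$ is denoted by $P_\Gamma$, or by $P_Q$ when $\Gamma=\GQ$. A lattice $\Gamma$ containing $\GK$ has the same parabolic fixed points as $\GK$, and $\GK$ permutes these transitively. Hence
\begin{equation}\label{eq:product}
\Gamma=\GK P_\Gamma=P_\Gamma\GK .
\end{equation}

A lattice has \emph{integral traces} if all of its traces are algebraic integers. This property is shared by commensurable lattices, since a root of an algebraic integer is an algebraic integer. Smallness enters only through the following result (see \cite{Bass} and \cite[Thm 5.2.2]{MR}).

\begin{thm}[Bass]\label{thm:Bass}
If the hyperbolic knot complement $S^3-K$ is small, then $\GK$ has integral traces.
\end{thm}

\subsection{Rigid cusps}
A cusp at $\infty$ is a torus cusp if $P_\Gamma$ consists of translations. It is \emph{rigid} if $P_\Gamma$ contains a rotation of order 3 or 4. For a rigid cusp we set $\zeta=i$ if the cross-section is $S^2(2,4,4)$, and $\zeta=\omega=e^{2\pi i/3}$ if it is $S^2(3,3,3)$ or $S^2(2,3,6)$. Thus $P_\Gamma$ contains a rotation $z\mapsto\zeta z+b$. We write
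$$F=\Q(\zeta),\qquad \OO=\Z[\zeta],\qquad T=\{z\mapsto z+\lambda : \lambda\in\OO\}.$$

The following standard fact is essentially \cite[Lem 2.1]{BBCW}.

\begin{lem}\label{lem:longitude}
Suppose $\Hth/\Gamma$ has exactly one cusp, a torus cusp at $\infty$. If $\sigma(z)=az+b$ normalizes $\Gamma$, then $a=\pm1$.
\end{lem}

\begin{proof}
Conjugation by $\sigma$ acts on the lattice $P_\Gamma\subset\C$ as multiplication by $a$, so $|a|=1$. The underlying space of $\Hth/\Gamma$ is the interior of a compact orientable 3-manifold $E$ bounded by a torus. By duality, the kernel of $\C=H_1(\partial E;\R)\to H_1(E;\R)$ is a real line. The homeomorphism induced by $\sigma$ preserves this line, so $a$ is real.
\end{proof}

\subsection{Arithmeticity and exceptional slopes}\label{sect:quoted}
The results in this subsection are needed only for Theorem \ref{mainthm2}.

A lattice with integral traces that lies in $PGL(2,F)$ has invariant trace field $F$, and so it is arithmetic (see \cite[Thm 8.3.2]{MR}). The only arithmetic knot complement is that of the figure 8 knot (see \cite{Reid}).

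Let $M$ be a one-cusped hyperbolic manifold. Lengths of peripheral curves are measured on the boundary of its maximal cusp. By the Six Theorem and geometrization, an exceptional slope has length at most 6 (see \cite{Agol}, \cite{Lackenby}, \cite{MT}).

We also quote two steps of Agol's proof. Let $S$ be a closed surface with finitely many punctures. A proper map $f\colon S\to M$ is \emph{essential} if no homotopically non-trivial simple loop has null-homotopic image, and no essential simple arc between punctures has image properly homotopic into the cusp.
\begin{enumerate}
\item[(A)] Suppose the filling $M(s)$ has finite $\pi_1$ or non-zero $\pi_2$. Then there is an essential map to $M$ of a sphere with $p+1\geq3$ punctures, at least $p$ of which map to non-zero multiples of $s$ (see \cite[Lem 3.1 and the first paragraph of the proof of Thm 6.2]{Agol}).
\item[(B)] Suppose $f$ is essential and $\chi(S)<0$. After a homotopy, $f$ is pleated, and so 1-Lipschitz for a complete hyperbolic metric of finite area on $S$. Each puncture then has a horocusp that maps into the maximal cusp of $M$, with boundary at least as long as the corresponding peripheral curve of $M$ (see \cite[Lem 4.1 and the proof of Thm 5.1]{Agol}).
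\end{enumerate}

\section{Integral traces of knot groups}\label{sect:knotReps}

The next lemma takes the place of \cite[\S3]{H}. Its proof works with traces, so no integral representation has to be constructed.

\begin{lem}\label{lem:integral}
Suppose $\GK$ has integral traces. If a lattice $\Gamma\supset\GK$ contains the translation $\tau(z)=z+x$, then $x$ is an algebraic integer.
\end{lem}

\begin{proof}
We pass to the preimages of these groups in $SL(2,\C)$, and take $\mu$ and $\tau$ to have trace 2. The traces of $\Gamma$ lie in the ring of integers $\OO_L$ of a number field $L$. The lower left entry of any $g\in\GK$ satisfies
$$g_{21}=\tr(\mu g)-\tr(g),\qquad x\,g_{21}=\tr(\tau g)-\tr(g).$$
So these entries generate an ideal $I\subset\OO_L$ with $xI\subset\OO_L$. It is non-zero because $\GK$ does not fix $\infty$. For $g,h\in\GK$, we have
\begin{equation}\label{eq:identity}
(g\mu^{\pm1}h)_{21}=(gh)_{21}\pm g_{21}h_{21}.
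\end{equation}
Thus deleting a letter $\mu^{\pm1}$ from a word does not change its lower left entry modulo $I^2$. Up to sign, each element of $\GK$ is a product of conjugates $w\mu^{\pm1}w^{-1}$, and deleting the middle letters leaves the identity. Therefore $I=I^2$. Unique factorization of ideals gives $I=\OO_L$, and so $x\in\OO_L$.
\end{proof}

\section{Proof of Theorem \ref{mainthm1}}\label{sect:Thm1Proof}

We show that the translations of a rigid cusp cannot all be symmetries of the knot complement, whereas a second knot complement would force them to be. The closest earlier statements are in \cite[\S4]{H} and \cite[\S2]{H2}, where the cusp types are treated separately.

\begin{prop}\label{prop:key}
Suppose $\GK$ has integral traces and $S^3-K$ covers an orbifold $Q$ with a rigid cusp. Then
\begin{enumerate}
\item $T$ is the group of all translations in $P_Q$, and
\item $T$ does not normalize $\GK$.
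\end{enumerate}
\end{prop}

\begin{proof}
The translation lattice of $P_Q$ contains $1$ and is invariant under multiplication by $\zeta$. So it contains $\OO$ with finite index, and in particular it lies in $F$. By Lemma \ref{lem:integral}, it equals $\OO$.

Let $\Delta=\langle\GK,T\rangle$. As $\mu\in T$, this group is generated by the $\GK$-conjugates of $T$. Since $P_Q$ normalizes $T$, \eqref{eq:product} shows that these are all of the $\GQ$-conjugates of $T$. Hence $\Delta$ is normal in $\GQ$. If $T$ normalized $\GK$, we would have $\Delta=\GK T$ and so $P_\Delta=T$. Then $\Hth/\Delta$ would have a single torus cusp, although a rotation $z\mapsto\zeta z+b$ normalizes $\Delta$. This contradicts Lemma \ref{lem:longitude}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm1}]
Let $S^3-K$ be small and cover an orbifold with a rigid cusp, and let $S^3-K'$ be cyclically commensurable with it. Then $\GK$ and $\Gamma_{K'}$ are normal subgroups of finite index in one lattice $\Gamma$. All three groups have integral traces by Theorem \ref{thm:Bass}.

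Choose a meridian $\mu'(z)=z+x$ of $K'$ fixing $\infty$. A power of $\mu'$ lies in $\GK$, so $x\in F$ by Proposition \ref{prop:key}(1). By Lemma \ref{lem:integral}, $x$ is an algebraic integer. Applying the same lemma to $K'$, after conjugating by $z\mapsto z/x$, shows that $1/x$ is one too. Thus $x$ is a unit of $\OO$.

If $x\neq\pm1$, then $\Z+\Z x=\OO$. So $T=\langle\mu,\mu'\rangle\subset\Gamma$ normalizes $\GK$, contrary to Proposition \ref{prop:key}(2). Hence $\mu'=\mu^{\pm1}$. Now $\GK$ and $\Gamma_{K'}$ are both the normal closure of $\mu$ in $\Gamma$, so the two knot complements are the same.
\end{proof}

\section{Proof of Theorem \ref{mainthm2}}\label{sect:Thm2Proof}

We show that a slope other than the meridian is too long to be exceptional. Lemmas \ref{lem:degree} and \ref{lem:horoballs} bound its length from below, and Lemma \ref{lem:six} bounds it from above.

Throughout the section, $\GK\subset\GM\subset\GQ$, where $\GK$ has integral traces, $M$ is a manifold, and $Q$ has a rigid cusp. By Proposition \ref{prop:key}(1), $\mu\in P_M\subset T$. So $P_M$ is the group of translations by $\Z+n\zeta\Z$, where $n=[T:P_M]$.

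We work with $\Delta=\langle\GK,T\rangle$ in place of $\GQ$. It contains $\GM=\GK P_M$, and its cusp is still rigid. Otherwise, as in \cite[Lem 4]{Reid}, every element of $P_\Delta$ would conjugate $\mu$ to $\mu^{\pm1}$. By \eqref{eq:product}, $\GK$ would then be normal in $\Delta$, contrary to Proposition \ref{prop:key}(2). Thus $k=[P_\Delta:T]$ is 3, 4 or 6. We have $k=4$ exactly when $\zeta=i$, and $k=6$ only if $Q$ has an $S^2(2,3,6)$ cusp. Since $T$ is generated by $\mu$ and its conjugate under a rotation, \emph{$\Delta$ is generated by the $\Delta$-conjugates of $\mu$.}

\subsection{Bounding the degree of covering}
The following bounds correspond to those of \cite[\S5]{H}. The sign of a permutation is used there for $S^2(2,3,6)$ cusps. Passing to $\Delta$ lets us use it for every cusp type.

\begin{lem}\label{lem:degree}
If $k=4$, then $n\geq6$. If $k=3$, or if $k=6$ and $M$ has a non-trivial symmetry, then $n\geq4$.
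\end{lem}

\begin{proof}
The set $X=\Delta/\GM=P_\Delta/P_M$ has $kn$ elements. Finite subgroups of $\Delta$ act freely on it, because $\GM$ is torsion-free.

We claim that $\Delta$ acts on $X$ by even permutations. If $k$ is 3 or 6, then $\mu$ is a product of two rotations of order 3, so every action of $\Delta$ on a finite set is even. If $k=4$, then $\mu$ fixes the cosets with linear part $\pm1$, and permutes those with linear part $\pm i$ in two $n$-cycles. This proves the claim. A rotation of order $k$ acts as $n$ cycles of length $k$, so $n$ is even whenever $k$ is even.

The isotropy graph of $\Hth/\Delta$ consists of circles and of edges that end at the cusp or at trivalent vertices. Let $v$ be the number of vertices. Removing neighborhoods of the cusp and of this graph leaves a compact orientable 3-manifold $W$. The cusp and each vertex contribute a pair of pants to $\partial W$, and the rest of $\partial W$ consists of annuli and tori. So $\chi(\partial W)=-(v+1)$. Hence $v$ is odd, and some component of $\partial W$ has genus at least 2.

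\textbf{Case 1: $k=3$.} As $v>0$, there is a non-cyclic finite subgroup of $\Delta$, and hence an involution. It acts on $X$ as $3n/2$ transpositions, so $4$ divides $n$.

\textbf{Case 2: $k=4$.} If $n$ is 2 or 4, then $|X|$ is a power of 2, so all isotropy groups are 2-groups. Thus $\Delta$ is obtained from $\pi_1(W)$ by killing even powers of the meridians of the isotropy graph, and $H_1(\Delta;\Z/2\Z)\cong H_1(W;\Z/2\Z)$. By duality, this space has dimension at least 2. That is impossible, since $\Delta$ is generated by the conjugates of one element.

\textbf{Case 3: $k=6$.} We must exclude $n=2$. Let $N=N(\GM)$. By Lemma \ref{lem:longitude}, the elements of $P_N$ have linear part $\pm1$, so $N=\GM P_N$ normalizes $\Delta=\langle\GM,T\rangle$. By Proposition \ref{prop:key}(1), the translations in $N(\Delta)$ are those of $T$. A planar crystallographic group has no rotation of order greater than 6, so $P_{N(\Delta)}=P_\Delta$. Therefore $N\subset N(\Delta)=\Delta$.

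Suppose $n=2$. If $T\subset N$, then $\Delta=\GM T$ would have a torus cusp. So $N\cap T=P_M$. Since $N\neq\GM$, it follows that $[N:\GM]=2$ and $|\Delta/N|=6$.

The cusp has only one cone point of order 6, so the edge leaving it ends at a vertex. The group of this vertex is dihedral of order 12. It acts freely on the 12 points of $X$, and so transitively on $\Delta/N$, with stabilizers of order 2. If the stabilizers are central, a non-central involution acts on $\Delta/N$ as three transpositions. If they are not, an element of order 6 acts as a 6-cycle. Both permutations are odd, which is a contradiction.
\end{proof}

\subsection{Horoballs}
The maximal cusp of $M$ lifts to a packing of $\Hth$ by horoballs, which is invariant under $\Delta=\GM P_\Delta$. Let $B_x$ be the horoball centered at $x$, and let $1/c$ be the height of $\partial B_\infty$, so that $\mu$ has length $c$. For distinct centers $x$ and $y$, set
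$$\delta(x,y)=e^{\operatorname{dist}(B_x,B_y)/2}\geq1 .$$
This function is $\Delta$-invariant, its values have no accumulation point, and it equals 1 exactly for tangent horoballs. The usual distance formula for horoballs reads
\begin{equation}\label{eq:delta}
\delta(x,y)=c\,|x-y|\,\delta(\infty,x)\,\delta(\infty,y)\qquad(x,y\in\C).
\end{equation}

Let $R$ be the covering radius of $\OO$, which is $1/\sqrt2$ for $\Z[i]$ and $1/\sqrt3$ for $\Z[\omega]$. The points at distance exactly $R$ from $\OO$ are the centers of the unit squares or triangles, and they lie in $F$.

The horoballs used in Step 4 below are Adams' $(1/d)$-balls (see \cite{Adams}, and also \cite{DK}).

\begin{lem}\label{lem:horoballs}
Suppose $K$ is not the figure 8 knot and $c\leq1/R$. Then $c>1$, and among any three horoballs there are two with $\delta\geq c$. If $\zeta=\omega$, then moreover $c^2\geq3\sqrt3/2$.
\end{lem}

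\begin{proof}
Conjugate by a translation so that $B_0$ is tangent to $B_\infty$. Let $g$ be any element of $\Delta$ with $g(0)=\infty$.

\textbf{Step 1: $g\notin PGL(2,F)$.} Each orbit of $\langle T,g\rangle$ in $\Hth$ has a highest point. This point is at least as close to $B_\infty$ as to any $B_\lambda$ with $\lambda\in\OO$. So it lies on or above the hemispheres of radius $1/c\geq R$ centered on $\OO$. Up to the action of $T$, it therefore lies in the ideal pyramid spanned by $\infty$ and the vertices of the Voronoi cell of $0$ in $\OO$. This pyramid has finite volume, so $\langle T,g\rangle$ has finite index in $\Delta$. If $g$ were in $PGL(2,F)$, then $\GK$ would be arithmetic and $K$ would be the figure 8 knot (see \S\ref{sect:quoted}).

In particular, $g$ cannot map three points of $F\cup\{\infty\}$ into $F\cup\{\infty\}$.

\textbf{Step 2: $c>1$, and two horoballs tangent to a third have $\delta\geq c$.} Let $Z=\{x:\delta(\infty,x)=1\}$, which contains $\OO$. By \eqref{eq:delta}, a point of $Z-\OO$ has distance at least $1/c\geq R$ from $\OO$. Hence $Z\subset F$. If some $B_x$ were tangent to both $B_0$ and $B_\infty$, then $0,\infty,x$ and their images under $g$ would all lie in $Z\cup\{\infty\}$, contrary to Step 1.

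It follows that $c=\delta(0,1)>1$. It also follows that $Z=\OO$, since a point of $Z-\OO$ would have a translate $x$ with $\delta(0,x)=c|x|\leq1$. So two horoballs tangent to $B_\infty$ have $\delta\geq c$, and the same holds with any horoball in place of $B_\infty$. In particular, no three horoballs are mutually tangent.

\textbf{Step 3: $\delta$ takes no value strictly between $1$ and $c$.} Let $\kappa$ be its least value greater than 1, and suppose $\kappa<c$. Take any $x$ with $\delta(\infty,x)=\kappa$, and translate it so that $0$ is a nearest point of $\OO$. By Step 2, $B_x$ is not tangent to $B_0$. Thus
$$\kappa\leq\delta(0,x)=c|x|\kappa\leq cR\kappa\leq\kappa ,$$
and so $|x|=R$ and $\delta(0,x)=\kappa$. This shows that every $x$ with $\delta(\infty,x)=\kappa$ lies in $F$. As $\delta(\infty,g(x))=\delta(0,x)=\kappa$, we also have $g(x)\in F$. Again the points $0,\infty,x$ contradict Step 1.

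Steps 2 and 3 prove the first assertion of the lemma.

\textbf{Step 4: if $\zeta=\omega$, then $c^2\geq3\sqrt3/2$.} Since $g(\infty)\in Z=\OO$, we may choose $g$ with $g(\infty)=0$. Then $g(z)=1/(\alpha z)$, and $\alpha\notin F$ by Step 1. Let $u$ and $v$ denote units of $\OO$. Applying $g$ to $0$, $\infty$ and $1/u$ gives $\delta(\infty,u/\alpha)=c$ and $\delta(0,u/\alpha)=1$. Now \eqref{eq:delta} yields
\begin{equation}\label{eq:alpha}
|\alpha|=c^2,\qquad \delta(u/\alpha,1)=|\alpha-u|,\qquad \delta(u/\alpha,1-v/\alpha)=c\,|\alpha-u-v| .
\end{equation}

Suppose $|\alpha|<3\sqrt3/2$. Then $\alpha$ is interior to the hexagon with vertices $3u$. So a unit triangle of $\OO$ containing $\alpha$ has a vertex $\nu$ in the hexagon with vertices $2u$, and $0<|\alpha-\nu|<1$. By \eqref{eq:alpha}, $\nu$ is neither $0$ nor a unit. Hence $\nu=u+v$, where $v=e^{\pi i/3}u$ or $v=u$. By \eqref{eq:alpha} and Step 3, the horoballs at $u/\alpha$ and $1-v/\alpha$ are tangent.

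If $v=e^{\pi i/3}u$, the rotation $z\mapsto1+\omega^2z$ of order 3 carries the first of these horoballs to the second. This rotation lies in $\Delta$, because $P_\Delta$ preserves $Z=\OO$ and contains $T$ and a rotation of order 3. So three horoballs are mutually tangent, contrary to Step 2.

If $v=u$, then $|\alpha-2u|=1/c$. The horoballs at $u/\alpha$ and $1$ are both tangent to the one at $1-u/\alpha$, so $|\alpha-u|\geq c$. By the parallelogram law,
$$c^4+c^{-2}=|\alpha|^2+|\alpha-2u|^2=2|\alpha-u|^2+2\geq2c^2+2 .$$
Equivalently, $(c^2+1)(c^4-3c^2+1)\geq0$. As $c>1$, this gives $|\alpha|=c^2\geq(3+\sqrt5)/2>3\sqrt3/2$, a contradiction.
\end{proof}

\subsection{Bounding the length of an exceptional slope}
Lackenby and Meyerhoff showed that the constant in the Six Theorem drops when the horoballs are well separated (see \cite[Thm 4.1]{LM}). Their hypothesis differs from ours, so we prove the version that we need.

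\begin{lem}\label{lem:six}
Let $0<\theta<\pi/2$, and suppose that among any three horoballs there are two with $\delta\geq1/\cos\theta$. Then every exceptional slope $s$ of $M$ has length $\ell\leq2\pi\sin\theta/\theta$.
\end{lem}

\begin{proof}
We first find an essential map $f\colon S\to M$ and an integer $p\geq-\chi(S)>0$ such that $p$ of the punctures map to non-zero multiples of $s$. If $M(s)$ is not aspherical, this is (A). Otherwise, by geometrization, some finite cover of $M(s)$ contains an embedded incompressible torus. Choose one that meets the preimage of the filling solid torus in the least number $p$ of meridian disks. Then $p\geq1$ because $M$ is hyperbolic. The remaining $p$-punctured torus $S$ is incompressible by minimality, so $\pi_1(S)$ injects into $\GM$. It is essential, since an arc homotopic into the cusp would give two non-commuting peripheral elements with commuting images.

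Now apply (B), and lift the horocusps of $S$ to horodisks in $\mathbb{H}^2$. Divide $\mathbb{H}^2$ into Voronoi cells according to the signed distance to these horodisks. The dual is a decomposition of $S$ into ideal polygons (see \cite{EP}), whose edges and diagonals are essential simple arcs. So whenever two cells meet, their horodisks map into distinct horoballs, and in particular they have disjoint interiors.

Consider one of the $p$ punctures, and place its horodisk at $\{y\geq1\}$ in the upper half-plane. Its cell is a region $\{y\geq h(x)\}$, and the image of this cell in $S$ has area $\int_0^L dx/h(x)$ for some $L\geq\ell$. The graph of $h$ consists of arcs of semicircles of radius at most 1. An endpoint of an arc at height $y$ is at distance $-\log y$ from three horodisks. Since $f$ is 1-Lipschitz, the three corresponding horoballs have $\delta\leq1/y$ pairwise. Hence $y\leq\cos\theta$.

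We claim that the mean of $1/h$ over each arc is at least $\theta/\sin\theta$. If the arc misses the top of its semicircle, then $1/h\geq1/\cos\theta\geq\theta/\sin\theta$ along it. Otherwise, cut the arc at the top. A piece of radius $r$ that subtends an angle $\psi$ has mean $\psi/(r\sin\psi)$, where $r\leq1$ and $r\cos\psi\leq\cos\theta$. If $\psi\geq\theta$, this is at least $\psi/\sin\psi\geq\theta/\sin\theta$. If $\psi\leq\theta$, it is at least $\psi\cot\psi/\cos\theta\geq\theta/\sin\theta$, because $\psi\cot\psi$ is decreasing. This proves the claim.

Adding the areas of the $p$ cells gives $p\ell\theta/\sin\theta\leq-2\pi\chi(S)\leq2\pi p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm2}]
Suppose $M$ covers an orbifold $Q$ of a type that the theorem excludes. By Theorem \ref{thm:Bass}, we are in the setting of this section, and Lemma \ref{lem:degree} applies. One of the two exceptional slopes is not that of $\mu$, so it is represented by a non-real element of $\Z+n\zeta\Z$. By the Six Theorem, its length $\ell$ satisfies
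$$c\,n\operatorname{Im}\zeta\leq\ell\leq6 .$$

If $\zeta=i$, then $n\geq6$ and so $c\leq1$. This contradicts Lemma \ref{lem:horoballs}.

If $\zeta=\omega$, then $n\geq4$, so $\ell\geq2\sqrt3\,c$ and $c\leq\sqrt3$. Lemma \ref{lem:horoballs} gives $c>1.61>1/\cos(2\pi/7)$, and shows that Lemma \ref{lem:six} applies with $\theta=2\pi/7$. Therefore
$$5.5<2\sqrt3\,c\leq\ell\leq7\sin(2\pi/7)<5.5 ,$$
which is the final contradiction.
\end{proof}

\section{Further Remarks}\label{sect:remarks}

Both proofs apply to any hyperbolic knot group with integral traces. That this is the only role of smallness in Hoffman's arguments was observed in \cite{BBCW2}. We do not settle the conjecture of \cite{BBCW} for knots with a non-integral trace.

Theorem \ref{mainthm2}(2) also holds if the symmetry reverses orientation, for a different and known reason. Together with an $S^2(2,3,6)$ cusp, such a symmetry would make $S^3-K$ cover a reflection orbifold, and no small non-arithmetic knot complement does so (see \cite[Rem 2.3 and Cor 1.6]{BBCW2}). Building on \cite{H}, Hoffman later removed the symmetry hypothesis (see \cite{H2}). We have not reproved that extension. In our argument the hypothesis is used only to exclude $(k,n)=(6,2)$ in Lemma \ref{lem:degree}.

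\begin{thebibliography}{99}

\bibitem{Adams} C. Adams, \emph{Noncompact hyperbolic 3-orbifolds of small volume}, Topology '90, de Gruyter, 1992, 1--15.

\bibitem{Agol} I. Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. 4 (2000), 431--449.

\bibitem{Bass} H. Bass, \emph{Finitely generated subgroups of $GL_2$}, The Smith Conjecture, Academic Press, 1984, 127--136.

\bibitem{BBCW} M. Boileau, S. Boyer, R. Cebanu, and G. S. Walsh, \emph{Knot commensurability and the Berge conjecture}, Geom. Topol. 16 (2012), 625--664.

\bibitem{BBCW2} M. Boileau, S. Boyer, R. Cebanu, and G. S. Walsh, \emph{Knot complements, hidden symmetries and reflection orbifolds}, Ann. Fac. Sci. Toulouse Math. 24 (2015), 1179--1201.

\bibitem{DK} S. T. Drewitz and R. Kellerhals, \emph{The non-arithmetic cusped hyperbolic 3-orbifold of minimal volume}, arXiv:2106.12279.

\bibitem{EP} D. B. A. Epstein and R. C. Penner, \emph{Euclidean decompositions of noncompact hyperbolic manifolds}, J. Differential Geom. 27 (1988), 67--80.

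\bibitem{H} N. R. Hoffman, \emph{Small knot complements, exceptional surgeries and hidden symmetries}, Algebr. Geom. Topol. 14 (2014), 3227--3258. References are to the 2011 preprint, arXiv:1110.3863.

\bibitem{H2} N. R. Hoffman, \emph{Cusp types of quotients of hyperbolic knot complements}, arXiv:2001.05066.

\bibitem{Lackenby} M. Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. 140 (2000), 243--282.

\bibitem{LM} M. Lackenby and R. Meyerhoff, \emph{The maximal number of exceptional Dehn surgeries}, Invent. Math. 191 (2013), 341--382.

\bibitem{MR} C. Maclachlan and A. W. Reid, \emph{The arithmetic of hyperbolic 3-manifolds}, Graduate Texts in Mathematics 219, Springer, 2003.

\bibitem{MT} J. Morgan and G. Tian, \emph{The geometrization conjecture}, Clay Mathematics Monographs 5, American Mathematical Society, 2014.

\bibitem{NR} W. D. Neumann and A. W. Reid, \emph{Arithmetic of hyperbolic manifolds}, Topology '90, de Gruyter, 1992, 273--310.

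\bibitem{Reid} A. W. Reid, \emph{Arithmeticity of knot complements}, J. London Math. Soc. (2) 43 (1991), 171--184.

\bibitem{RW} A. W. Reid and G. S. Walsh, \emph{Commensurability classes of 2-bridge knot complements}, Algebr. Geom. Topol. 8 (2008), 1031--1057.

\end{thebibliography}

\end{document}
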